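# Optimal adaptation for linear functionals of a Lévy measure at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a linear functional of the Lévy measure from $n$ increments observed at a fixed time step. In the setting of Kappus's oracle inequality, we replace her exponential moment by a second moment, and her polylogarithmic penalty by a single logarithm of the variance. We then prove an oracle inequality for arbitrary Lévy processes, with no moment assumption and no known variance bound. Its leading term is the exact asymptotic variance. We deduce adaptive rates for densities, derivatives and interval masses, with matching lower bounds when the characteristic function decays polynomially. Under purely local smoothness, the optimal exponent has an elbow.

## 1. Background

We observe i.i.d. increments $Z_1,\dots,Z_n$ of a Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$. The time step is normalised to 1. Write $\varphi=e^\Psi$ for the characteristic function of $Z=Z_1$, and put $\mathcal F\rho(u)=\int e^{iux}\rho(dx)$ and $\langle u\rangle=1+|u|$.

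To my knowledge, the best adaptive result for linear functionals in this model is that of Kappus [7, Theorem 4.3]. It concerns $\theta=\langle f,\mu\rangle$ with $\mu=x\nu$, and assumes:

- finite variation and no drift;
- $E e^{\eta|Z|}<\infty$ for a known $\eta>0$;
- known bounds on $\|\Psi''\|_1+\|\Psi'\|_2^2$ (possibly infinite) and on $\|\Psi''\|_\infty+\|\Psi'\|_\infty^2$.

At the integer cutoff $N$, her penalty is at least a constant times
$$n^{-1}\tilde\Sigma\,\{\log n+\log_+^2(N^2\tilde\Sigma)\},\tag{1}$$
where $\tilde\Sigma$ is a variance bound inflated by a logarithmic frequency weight. In polynomial nonparametric regimes, this exceeds the unweighted variance bound by a factor of at least $(\log n)^3$. She remarks that relaxing the exponential moment costs a polynomial factor.

Related work treats other losses or other sampling schemes.

- Trabs [13] obtains non-adaptive low-frequency rates for general Lévy processes, in probability and with more than four moments. His adaptive theorem concerns option prices.
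- Coca [4] obtains adaptation in $L^p$ for compound Poisson processes.
- Bec and Lacour [1] obtain pointwise adaptation at high frequency. They need five moments when the variance constants are known, and 32 when these are estimated.
- Johannes and Siebel [5] treat linear functionals in multiplicative deconvolution, using a separate error sample and moment conditions.

For non-adaptive lower bounds, see [6, 11].

## 2. Results

Let $a_1,\dots,a_M\in L^1(\mathbb R)$ be given complex weights, and put
$$\bar a_m=\max_{l\le m}|a_l|,\qquad \ell_m=\log(em).$$
In each theorem the weights define approximations $\theta_m$ of a real target $\theta$, and we set
$$B_m=\max_{m\le l\le M}|\theta_l-\theta|.$$

### 2.1 The setting of Kappus

Assume that the process has finite variation and no drift, and that
$$\|x^2\nu\|_\infty+\|x\nu\|_2^2\le c_1\le\infty,\qquad \int x^2\,d\nu+\|\mathcal F\mu\|_\infty^2\le c_2<\infty,\tag{2}$$
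with $c_1,c_2$ known. The first two norms refer to Lebesgue densities. Since $\Psi'=i\mathcal F\mu$ and $\Psi''=-\mathcal F[x^2\nu]$, the bounds assumed in [7] imply (2). Define
$$\theta_m=\operatorname{Re}\int a_m\,\mathcal F\mu,\qquad \Sigma(a)=\min\{c_1\|a/\varphi\|_2^2,\ c_2\|a/\varphi\|_1^2\}.$$
An entry with $c_1=\infty$ is omitted from the minimum.

**Theorem 1.** *Let either (i) $\Sigma_m=\Sigma(\bar a_m)$ or (ii) $\Sigma_m=\ell_m\Sigma(a_m)$. There is an estimator, depending only on $(a_m),c_1,c_2$, such that under (2)*
$$E|\hat\theta-\theta|^2\le C\min_m\Big\{B_m^2+\frac{\Sigma_m\log(e+\Sigma_m)}n\Big\}+\frac Cn,$$
*where $C$ is universal.*

The kernel approximations of [7] correspond to $a_m(u)=(2\pi)^{-1}\mathcal Ff(-u)\mathcal FK(u/N_m)$, with integers $N_1<N_2<\cdots$. Her bias term dominates $B_m^2$ up to a constant. Moreover $\Sigma(a_m)\lesssim\tilde\Sigma$ and $m\le N_m$, so the penalty in (ii) is at most a constant times (1), plus $C/n$. Thus (ii) gives her risk bound for every kernel with only a second moment.

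If $|\mathcal FK|$ is nonincreasing in $|u|$, then $\bar a_m=|a_m|$. Version (i) then loses only one logarithm, and loses nothing when the variance stays bounded.

### 2.2 Arbitrary Lévy processes

For $t>0$ put
$$Dg(u)=2g(u)-g(u+t)-g(u-t),\qquad D_+g(u)=2g(u)+g(u+t)+g(u-t).$$
The Lévy–Khintchine formula gives
$$H:=D\Psi=\mathcal F\rho,\qquad \rho=\sigma^2t^2\delta_0+w_t\nu,\qquad w_t(x)=2-2\cos tx.$$
The measure $\rho$ is finite, with mass $-2\log|\varphi(t)|$. It determines $\nu$ wherever $w_t\neq0$. Now let $\theta_m=\operatorname{Re}\int a_mH$, and define
$$R_m=\sqrt{\ell_m}\int\bar a_m\,D_+(|\varphi|^{-2}),\qquad g_m(z)=\operatorname{Re}\int a_m\,D\Big[\frac{e^{i\cdot z}}\varphi\Big],\qquad V_m=\operatorname{Var}g_m(Z).$$
The proof below shows that $g_m$, once centred, is the influence function of the plug-in estimator of $\theta_m$. So $V_m$ is its exact asymptotic variance.

**Theorem 2.** *There is an estimator, depending only on $(a_m)$ and $t$, such that for every Lévy process with $|\varphi(t)|\ge1/2$,*
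$$E|\hat\theta-\theta|^2\le C\min_{m:R_m<\infty}\Big\{B_m^2+\frac{V_m\log(e+V_m)}n+\frac{R_m^2\log^2(e+R_m)}{n^2}\Big\}+\frac Cn,$$
*where $C$ is universal.*

Every Lévy process satisfies the condition for small $t$. In Theorem 3 we choose $t$ from the data.

### 2.3 Optimal rates

Fix a bounded open interval $I$ with $0\notin\bar I$. We consider two kinds of functional:

- $\theta=\nu^{(k)}(x_0)$, with $x_0\in I$ and an integer $k\ge0$;
- $\theta=\nu([x_0,x_1])$, with $x_0<x_1$ in $I$. Here we set $k=-1$.

Let $s>\max(k,0)$, $\beta\ge0$ and $0<\alpha\le2$. In all the classes below, $\nu$ has a density on $I$ with Hölder norm $\|\nu\|_{C^s(I)}\le L$. We also impose the scale normalisation $|\varphi|\ge7/8$ on $[-1/L,1/L]$. The further conditions are as follows, with $w(x)=1\wedge|x|$.

- $\mathcal R(s,\beta,L)$: $\ \sigma=0$, $\ |\varphi(u)|\ge L^{-1}\langle u\rangle^{-\beta}$, and $\nu$ has a density with $\|w\nu\|_1+\|w\nu\|_2+\|w^2\nu\|_\infty\le L$.
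- $\mathcal I(s,\beta,L)$: $\ L^{-1}\langle u\rangle^{-\beta}\le|\varphi(u)|\le L\langle u\rangle^{-\beta}$.
- $\mathcal E(s,\alpha,L)$: $\ |\varphi(u)|\ge L^{-1}e^{-L|u|^\alpha}$.

None of these imposes a moment. For suitable $L$, the class $\mathcal R$ contains the polynomial-decay local classes of [7] with $\bar C_1<\infty$, and the mildly ill-posed classes of [13].

Let $\mathcal C(s)$ denote one of the following, with the stated $\gamma$:
$$\mathcal R(s,\beta,L),\quad\gamma=2\beta+1;\qquad\qquad \mathcal I(s,\beta,L)\ \ (\beta\ne1),\quad\gamma=\max(2\beta+1,\beta+2).$$
Put $\kappa=2(s-k)/(2s+\gamma)$.

**Theorem 3.** *There is one estimator, depending only on the functional, such that for all parameter values*
$$\sup_{\mathcal C(s)}E|\hat\theta-\theta|^2=\begin{cases}O\big((\log n/n)^\kappa\big),&2k+\gamma>0,\\ O(1/n),&2k+\gamma<0,\end{cases}$$
*and* $\ \sup_{\mathcal E(s,\alpha,L)}E|\hat\theta-\theta|^2=O\big((\log n)^{-2(s-k)/\alpha}\big)$.

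**Theorem 4.** *Let $2k+\gamma>0$ and $s'>s$, and let $L$ be sufficiently large.*

*(a) The minimax squared risk over $\mathcal C(s)$ has exact order $n^{-\kappa}$.*

*(b) Suppose an estimator has maximal risk $O(n^{-\kappa-\eta})$ over $\mathcal C(s')$ for some $\eta>0$. Then its maximal risk over $\mathcal C(s)$ is at least $c(\log n/n)^\kappa$ for large $n$.*

*(c) The factors $\log(e+\Sigma_m)$ in Theorem 1(i) and $\log(e+V_m)$ in Theorem 2 cannot be replaced by any nondecreasing function of the same argument that is $o(\log)$.*

Without global regularity, the non-adaptive bound in [7, Theorem 3.5] corresponds to $\gamma=2\beta+2$. On $\mathcal I$ with $\beta>0$, Theorem 3 improves this by a power of $n$.

For $\beta<1$, Theorem 4 shows that irregularity of $\nu$ far from $x_0$ slows estimation at $x_0$. For example, when $\beta=k=0$ the minimax risk is $n^{-2s/(2s+2)}$ on $\mathcal I$, against $n^{-2s/(2s+1)}$ on $\mathcal R$.

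The estimators differ from that of [7], and their constants are not optimised. I do not claim exact rates when $2k+\gamma=0$ or for $\mathcal I$ with $\beta=1$, nor a lower bound for $\mathcal E$.

## 3. Three tools

### 3.1 From constant probability to adaptive risk

We index estimators by a prescribed accuracy instead of a bandwidth. This makes the thresholds in Lepski's rule [9] deterministic, although the variance is unknown. Medians over blocks [10] supply the concentration. Geometric grids of accuracies are also used by Cai and Low [3].

**Lemma 5.** *For each integer $q\ge1$ and each $r>0$, let $T_{q,r}$ be a statistic of $3q$ observations. One can construct from these an estimator $\hat\theta$ with the following property. Suppose $B,V,R\ge0$ satisfy $|\theta|\le B+\sqrt V+R$ and*
$$P(|T_{q,r}-\theta|>r)\le\tfrac14\quad\text{whenever}\quad r\ge B+\sqrt{V/q}+R/q.\tag{3}$$
*Then*
$$E|\hat\theta-\theta|^2\le C\Big\{B^2+\frac{1+V\log(e+V)}n+\frac{R^2\log^2(e+R)}{n^2}\Big\}.$$

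*Proof.* For $j\ge1$ let $r_j=2^j/\sqrt n$ and $q_j=\lfloor n/(48j)\rfloor$. If $q_j\ge1$, let $T_j$ be a median of the values of $T_{q_j,r_j}$ on $16j$ disjoint blocks. Otherwise put $T_j=0$. Define
$$\hat\jmath=\min\{j:|T_j-T_l|\le2r_l\text{ for all }l>j\},\qquad\hat\theta=T_{\hat\jmath}.$$
The minimum exists because $T_j=0$ for large $j$.

Let $j_*$ be the least index such that $r_j\ge B+\sqrt{96jV/n}+96jR/n$ for all $j\ge j_*$. Solving this inequality gives
$$r_{j_*}\lesssim B+\sqrt{\frac{1+V\log(e+V)}n}+\frac{R\log(e+R)}n.$$
For $j\ge j_*$ we have $P(|T_j-\theta|>r_j)\le e^{-2j}$. If $q_j\ge1$, this follows from $1/q_j\le96j/n$, (3) and Hoeffding's inequality. If $q_j=0$, it follows from $r_j\ge|\theta|$.

Let $J\ge j_*$ be the least index with $|T_l-\theta|\le r_l$ for all $l\ge J$. Then $\hat\jmath\le J$, so $|\hat\theta-\theta|\le3r_J$. Also $P(J=j+1)\le e^{-2j}$ for $j\ge j_*$. Therefore
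$$E|\hat\theta-\theta|^2\le9r_{j_*}^2+\frac{36}n\sum_{j\ge1}(4/e^2)^j.\qquad\square$$

### 3.2 Regularised inversion

Let $\hat\varphi$ be the empirical characteristic function of $Z_1,\dots,Z_q$. Put
$$\varepsilon=q^{-1/2},\quad \xi=\frac{|\hat\varphi-\varphi|}\varepsilon,\quad d=\sqrt{|\varphi|^2+\varepsilon^2},\quad\hat d=\sqrt{|\hat\varphi|^2+\varepsilon^2},\quad\iota(z)=\frac{\bar z}{|z|^2+\varepsilon^2}.$$
At each frequency $E\xi^2\le1$, so $E(1+\xi)^2\le4$. Hoeffding's inequality gives $\|\xi\|_{L^p(P)}\lesssim\sqrt p$. Both $d/\hat d$ and $\hat d/d$ are at most $1+\xi$, and $|\iota(\hat\varphi)|\le1/\hat d$.

From $1-z\iota(z)=\varepsilon^2/(|z|^2+\varepsilon^2)$ and
$$\iota(z)-\iota(z')=\frac{\bar z\bar z'(z'-z)+\varepsilon^2(\bar z-\bar z')}{(|z|^2+\varepsilon^2)(|z'|^2+\varepsilon^2)}$$
we obtain
$$|\varphi\,\iota(\hat\varphi)-1|\le\frac{\varepsilon(1+\xi)^2}d,\qquad|\iota(\hat\varphi)-\iota(\varphi)|\le\frac{\varepsilon\xi}{d\hat d}\le\frac{\varepsilon(1+\xi)^2}{d^2}.\tag{4}$$

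For a nonzero integrable function $b\ge0$ and $p\in\{1,2\}$, let $U=\int(1+\xi)^2bd^{-p}\big/\int bd^{-p}$. Then
$$U\ge1,\qquad EU\le4,\qquad U^{-1}\le\frac{\int b\hat d^{-p}}{\int bd^{-p}}\le U.\tag{5}$$
Indeed, $(1+\xi)^{-2}\le(d/\hat d)^p\le(1+\xi)^2$, and the lower bound follows by Jensen's inequality. We will never need to control $\hat\varphi$ uniformly in $u$.

### 3.3 A bound for sums of jumps

Suppose $Z=\sum_ix_i$ is the absolutely convergent sum of the jumps in $[0,1]$. For measurable $\omega,g\ge0$, the Mecke equations [8, Chapter 4] give
$$E\Big[\Big(\sum_i\omega(x_i)\Big)^2g(Z)\Big]=\int\omega(x)^2\,Eg(Z+x)\,\nu(dx)+\iint\omega(x)\omega(y)\,Eg(Z+x+y)\,\nu(dx)\nu(dy).$$
Since $\|(\omega\nu)*(\omega\nu)\|_\infty\le\|\omega\nu\|_2^2$, it follows that
$$E\Big[\Big(\sum_i\omega(x_i)\Big)^2g(Z)\Big]\le\big(\|\omega^2\nu\|_\infty+\|\omega\nu\|_2^2\big)\|g\|_1.\tag{6}$$

## 4. Proof of Theorem 1

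**Version (i).** Define
$$\lambda_l=\varepsilon\min\{\sqrt{c_1}\,\|\bar a_l/d\|_2,\ \sqrt{c_2}\,\|\bar a_l/d\|_1\}\le\varepsilon\sqrt{\Sigma_l},$$
and define $\hat\lambda_l$ in the same way with $\hat d$. Both sequences are nondecreasing. By (5), there are variables $U_l$ with $EU_l\le8$ and $\lambda_l/U_l\le\hat\lambda_l\le U_l\lambda_l$.

Given $\tau>0$, let $\hat m=\max\{l:\hat\lambda_l\le\tau\}$ and
$$T=\operatorname{Re}\int a_{\hat m}\,\iota(\hat\varphi)\,\hat Y,\qquad\hat Y(u)=\frac1q\sum_{j=q+1}^{2q}Z_je^{iuZ_j}.$$
Put $T=0$ if there is no such index.

Fix $m$, let $A=200$, and suppose $\tau\ge A\lambda_m$. Let $\bar m=\max\{l:\lambda_l\le A\tau\}$. The event $\Omega=\{m\le\hat m\le\bar m\}$ can fail only if $U_m>A$ or, when $\bar m<M$, if $U_{\bar m+1}>A$. Hence $P(\Omega^c)\le16/A=0.08$.

Since $E\hat Y=\varphi\,\mathcal F\mu$, we decompose
$$T-\theta_{\hat m}=\operatorname{Re}\int a_{\hat m}\,\iota(\hat\varphi)(\hat Y-E\hat Y)+\operatorname{Re}\int a_{\hat m}\,\mathcal F\mu\,(\varphi\,\iota(\hat\varphi)-1).$$

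For the first term, condition on $\hat\varphi$ and put $G(z)=\int a_{\hat m}\iota(\hat\varphi)e^{iuz}du$. Use (6) with $\omega=|x|$, the bound $EZ^2\le c_2$, and Plancherel's theorem. The conditional second moment is at most
$$q^{-1}E[Z^2|G(Z)|^2]\le\varepsilon^2\min\{c_1\|G\|_2^2,\ c_2\|G\|_\infty^2\}\le2\pi\tau^2,$$
where $Z$ is independent of $G$.

On $\Omega$, (4) bounds the modulus of the second term by $W_{\bar m}$, where
$$W_l=\varepsilon\int\bar a_l|\mathcal F\mu|(1+\xi)^2/d.$$
Because $\|\mathcal F\mu\|_2^2\le2\pi c_1$ and $\|\mathcal F\mu\|_\infty^2\le c_2$, we have $EW_l\le4\sqrt{2\pi}\,\lambda_l$. Markov's inequality now gives a universal $C'$ such that
$$P(|T-\theta|>B_m+C'\tau)\le\tfrac14\quad\text{whenever }\tau\ge A\lambda_m.\tag{7}$$

Let $T_{q,r}$ be $T$ with $\tau=r/(2C')$. Note that $|\theta|\le B_m+\sqrt{2\pi\Sigma_m}$. Lemma 5 applies for every $m$, with $B=2B_m$, $V=C\Sigma_m$ and $R=0$.

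**Version (ii).** For candidate $l$, replace $\bar a_l$ by $|a_l|$ and $\varepsilon$ by $(\ell_l/q)^{1/2}$ in all definitions, including those of $\xi,d,\hat d,\iota$. Then $\|(1+\xi)^2\|_{L^p(P)}\le C$ for $p=8\ell_l$. By Minkowski's inequality, $\|U_l\|_{L^p(P)}\le C$ and $\|W_l\|_{L^p(P)}\le C\lambda_l$.

For a sufficiently large universal $A$, Markov's inequality shows that $U_l\le A$ and $W_l\le A\lambda_l$ hold for all $l$, except with probability at most $2\sum_l(el)^{-8}<0.01$. On this event, $\tau\ge A\lambda_m$ implies $\hat m\ge m$ and $W_{\hat m}\le A^2\tau$. The conditional bound on the first term is unchanged. So (7) holds again, and Lemma 5 concludes. $\square$

## 5. Proof of Theorem 2

Second differences of $\Psi$ are a classical device for proving uniqueness in the Lévy–Khintchine formula. They are useful here because
$$|H|\le\rho(\mathbb R)\le\log4<\pi.$$
Thus $H(u)$ is the *principal* logarithm of a ratio involving only three values of $\varphi$.

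### Step 1: the plug-in estimator

Put
$$\hat H(u)=\operatorname{Log}\frac{\hat\varphi(u)^2}{\hat\varphi(u+t)\hat\varphi(u-t)}$$
if this is defined and has modulus at most 2. Otherwise put $\hat H(u)=0$. With $y=\varepsilon(1+\xi)/d$, we claim that
$$\big|\hat H-H-D[(\hat\varphi-\varphi)\iota(\varphi)]\big|\le C\,D_+(y^2).\tag{8}$$

If $y>1/10$ at one of the points $u,u\pm t$, the left side is at most $4+D_+y\le CD_+(y^2)$.

Otherwise, at all three points $|\varphi|\ge0.99d$, and $z=(\hat\varphi-\varphi)/\varphi$ satisfies $|z|\le y/0.99\le1/9$. The number $H+D\operatorname{Log}(1+z)$ is then a logarithm of the displayed ratio. Its modulus is at most $\log4+4/8<2$, so it equals $\hat H$. Now (8) follows from $|\operatorname{Log}(1+z)-z|\le|z|^2$ and $z-(\hat\varphi-\varphi)\iota(\varphi)=z\varepsilon^2/d^2$.

Define
$$G_l(z)=\operatorname{Re}\int a_l\,D[e^{i\cdot z}\iota(\varphi)],\qquad v_l^2=\operatorname{Var}G_l(Z),$$
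$$Q_l=\sqrt{\ell_l}\int\bar a_l\,D_+(d^{-2}),\qquad\lambda_l=\varepsilon v_l+\varepsilon^2Q_l.$$
Integrate (8) against $a_l$ and take real parts. The linear term becomes the centred empirical mean of $G_l$. By Minkowski's inequality, $\tilde\theta_l=\operatorname{Re}\int a_l\hat H$ satisfies
$$\|\tilde\theta_l-\theta_l\|_{L^2(P)}\le C\lambda_l.\tag{9}$$
Moreover, $|\iota(\varphi)-1/\varphi|=\varepsilon^2/(|\varphi|d^2)\le\varepsilon|\varphi|^{-2}$. If $R_l<\infty$, this gives $\|G_l-g_l\|_\infty\le\varepsilon R_l$, and hence
$$\lambda_l\le\sqrt{V_l/q}+2R_l/q.\tag{10}$$

### Step 2: estimating the noise level

Define $\hat G_l$ and $\hat Q_l$ by replacing $\varphi,d$ with $\hat\varphi,\hat d$. Introduce the empirical seminorm
$$[G]^2=\frac1{2q}\sum_{j=1}^q\big(G(Z_j)-G(Z_{q+j})\big)^2\le2\|G\|_\infty^2.$$
Set
$$\hat\lambda_l=\varepsilon[\hat G_l]+\varepsilon^2\hat Q_l,\qquad\hat m=\max\{l:\hat\lambda_l\le\tau\}.$$
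Let $T$ be $\tilde\theta_{\hat m}$ computed from the fresh observations $Z_{2q+1},\dots,Z_{3q}$. Put $T=0$ if there is no admissible index.

By (4),
$$\max_{j\le l}\|\hat G_j-G_j\|_\infty\le W_l:=\varepsilon\int\bar a_l\,D_+\big[(1+\xi)^2d^{-2}\big],\qquad EW_l\le4\varepsilon Q_l.\tag{11}$$

Fix $m$, let $A=200$, and suppose $\tau\ge A\lambda_m$. Put $\bar m=\max\{l:\varepsilon^2Q_l\le A\tau\}\ge m$. We control four events.

1. By (5), (11) and $E[G_m]^2=v_m^2$, we have $E\hat\lambda_m\le10\lambda_m$. So $\hat m\ge m$, except with probability at most $10/A$.

2. The sequence $\hat Q_l$ is nondecreasing, so $\hat m>\bar m$ forces $\hat Q_{\bar m+1}<Q_{\bar m+1}/A$. By (5) with $b=D_+\bar a_{\bar m+1}$, this has probability at most $4/A$.

3. By (11), $\varepsilon W_{\bar m}\le A^2\tau$, except with probability at most $4/A$.

4. Since $d\le\sqrt2$, we have $\|G_l\|_\infty^2\le2Q_l^2/\ell_l$. So $[G_l]^2$ is an average of $q$ independent variables in $[0,4Q_l^2/\ell_l]$ with mean $v_l^2$. If $v_l>16\varepsilon Q_l$, the multiplicative Chernoff bound gives
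$$P\big([G_l]^2\le v_l^2/2\big)\le\exp\Big(-\frac{qv_l^2\ell_l}{32Q_l^2}\Big)\le(el)^{-8}.$$
Hence $v_l\le\sqrt2\,[G_l]+16\varepsilon Q_l$ for all $l$, except with probability at most $0.001$.

With probability at least $0.9$, all four conclusions hold. Then $m\le\hat m\le\bar m$, and
$$\lambda_{\hat m}\le\sqrt2\,\varepsilon[\hat G_{\hat m}]+2\varepsilon W_{\bar m}+17\varepsilon^2Q_{\bar m}\le(\sqrt2+2A^2+17A)\tau.$$

Condition on the first $2q$ observations and apply (9) and Chebyshev's inequality. This gives (7) for the present $T$ and $\lambda_m$. Also $|\theta|\le B_m+\|a_m\|_1\log4\le B_m+R_m$.

Take $\tau=r/(2C')$. By (10), Lemma 5 applies with $B=2B_m$, $V=CV_m$ and $R=CR_m$. $\square$

## 6. Proof of Theorem 3

Write $\theta=\langle f,\nu\rangle$. Constants may now depend on the functional and the class.

**Choice of $t$.** Let $t_0=1/\max\{|x|:x\in\operatorname{supp}f\}$ and $t_j=2^{-j}t_0$ for $0\le j\le n$. Using the first half of the data, select the first $t_j$ at which the empirical characteristic function has modulus at least $3/4$. Select $t_n$ if there is none. Apply Theorem 2 to the second half, with the weights given below, and clip the result to $[-n,n]$.

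Let $J$ be the first index with $t_J\le1/L$. By Hoeffding's inequality, except with probability $O(e^{-cn})$, the selected $t$ lies in $\{t_0,\dots,t_J\}$ and satisfies $|\varphi(t)|\ge1/2$. Since $\theta$ is bounded on the class, the exceptional event contributes $O(n^2e^{-cn})$ to the risk. It therefore suffices to treat one fixed such $t$.

**Weights.** Let $\mathcal FK$ be smooth, even and nonincreasing in $|u|$, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $[-1,1]$. Put $f_t=f/w_t$, so that $\theta=\langle f_t,\rho\rangle$. For $m\le M=\lceil\log_2n\rceil$ and $h=2^{-m}$, set
$$a_m(u)=(2\pi)^{-1}\mathcal Ff_t(-u)\,\mathcal FK(hu).$$
For $k\ge0$, $f_t$ is a combination of derivatives of $\delta_{x_0}$ of order at most $k$. For $k=-1$, it has compact support and bounded variation. In both cases
$$\bar a_m(u)=|a_m(u)|\lesssim\langle u\rangle^k1_{\{|u|\le1/h\}}.$$

**Bias.** We have $\theta_m=\langle f_t,K_h*\rho\rangle$, where $K_h=h^{-1}K(\cdot/h)$. Choose $\chi\in C_c^\infty(I)$ equal to 1 near $\operatorname{supp}f$.

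The measure $(1-\chi)\rho$ has bounded total variation and vanishes near $\operatorname{supp}f$. Since $K$ is a Schwartz function, this measure contributes $O(h^N)$ for every $N$.

The density $p$ of $\chi\rho$ is bounded in $C^s(\mathbb R)$, and all moments of $K$ of positive order vanish. Taylor's formula gives $\|(K_h*p-p)^{(j)}\|_\infty\lesssim h^{s-j}$ for $0\le j<s$. For $k=-1$, integrate by parts and apply the same bound to the primitive of $p$, which lies in $C^{s+1}$. In all cases
$$B_m\lesssim h^{s-k}.\tag{12}$$

**Variance on $\mathcal R$.** The variable $e^{iuZ}/\varphi(u)$ does not depend on the drift, so we may assume $Z=\sum_ix_i$. Put $b=a_m(\cdot+t)-a_m$. Summation by parts gives
$$g_m(z)=\operatorname{Re}\{(e^{itz}-1)F_1(z)+F_2(z)\},$$
where
$$F_1(z)=\int\frac{b(u)e^{iuz}}{\varphi(u+t)}\,du,\qquad F_2(z)=\int b(u)e^{iuz}\Big(\frac1{\varphi(u+t)}-\frac1{\varphi(u)}\Big)du.$$

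We have $|e^{itZ}-1|\le\sum_i|e^{itx_i}-1|\lesssim\sum_iw(x_i)$. So (6) yields
$$E|(e^{itZ}-1)F_1(Z)|^2\lesssim\|F_1\|_2^2\lesssim\|b/\varphi(\cdot+t)\|_2^2.$$

Next, $\Psi(\cdot+t)-\Psi=\mathcal F[(e^{itx}-1)\nu]$ is bounded in both $L^\infty$ and $L^2$. The first bound gives
$$\Big|\frac1{\varphi(u+t)}-\frac1{\varphi(u)}\Big|\lesssim\frac{|\Psi(u+t)-\Psi(u)|}{|\varphi(u)|}.$$
The second, with Cauchy–Schwarz, then gives $\|F_2\|_\infty\lesssim\|b/\varphi\|_2$. Consequently
$$V_m\lesssim\int_{|u|\le1/h+t}\langle u\rangle^{2k+2\beta}du\lesssim\begin{cases}h^{-(2k+\gamma)},&2k+\gamma>0,\\1,&2k+\gamma<0.\end{cases}$$

**Variance on $\mathcal I$.** Here $2k+\gamma\ge0$ always, and we treat $2k+\gamma>0$. Write $g_m(z)=\operatorname{Re}\int Da_m(u)\,e^{iuz}\varphi(u)^{-1}du$, and split the integral over the sets $A_j=\{2^j\le\langle u\rangle<2^{j+1}\}$. At $z=Z$, the $j$-th piece has second moment at most
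$$C2^{2j(k+\beta)}\iint_{A_j\times A_j}|\varphi(u-v)|\,du\,dv\lesssim2^{2j(k+\beta)}\,2^j\,2^{j(1-\beta)_+}=2^{j(2k+\gamma)},$$
where we used $\beta\ne1$. Summing the $L^2$ norms over $2^j\lesssim1/h$ gives $V_m\lesssim h^{-(2k+\gamma)}$.

**Conclusion.** On both classes, $R_m\lesssim(\log n)^2h^{-(k+2\beta+1)}$. Choose $m$ with $h^{2s+\gamma}\asymp\log n/n$. Since $\gamma\ge2\beta+1$,
$$R_m\log(e+R_m)/n\lesssim(\log n)^3h^{2s-k}=o(h^{s-k}).\tag{13}$$
If $2k+\gamma>0$, the bias and variance terms in Theorem 2 are both $O((\log n/n)^\kappa)$. If $2k+\gamma<0$, then $V_m=O(1)$ and $\kappa>1$, so the risk is $O(1/n)$.

On $\mathcal E$, choose $1/h\asymp(\log n)^{1/\alpha}$ with a small enough constant that $|\varphi(u)|^{-1}\lesssim n^{1/8}$ for $|u|\le1/h+t$. Then $V_m+R_m=O(n^{1/3})$, and the bias (12) dominates. $\square$

## 7. Proof of Theorem 4

For the upper bound in (a), use the plug-in estimator $\tilde\theta_m$ with $h^{2s+\gamma}\asymp1/n$, with the same choice of $t$ and the same clipping. The bound follows from (9), (10) and the estimates of Section 6. Note that (13) remains valid for this $h$.

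For the lower bounds we perturb a model with a gamma component, as in [11]. The additional ingredient is a pair of remote bumps in $\nu$ whose locations sum to $x_0$.

### The two hypotheses

Let $h>0$ be small. Put $\omega=h$ for $\mathcal I$ with $\beta<1$, and $\omega=1$ in the other cases. In every case
$$h^{2\beta+1}\omega^{1-\beta}=h^\gamma.$$

Let $Y$ have a smooth density that is positive exactly on $(-3,3)$. Let $\pi_1$ and $\pi_2$ be the densities of $x_0+A+\omega Y$ and $-A+\omega Y$. Fix $A$ so large that $\pi_1$ is supported to the right of $\bar I\cup\{0\}$ and $\pi_2$ to its left. Then $S=\pi_1*\pi_2$ satisfies
$$S(x_0+y)\ge c/\omega\qquad\text{for }|y|\le3\omega.\tag{14}$$

Fix an integer $N>\beta$. Choose $\psi\in C_c^\infty(-1,1)$ with $|\psi|\le1$ and $\int x^j\psi=0$ for $0\le j<N$. We also require $\psi^{(k)}(0)\ne0$ if $k\ge0$, and $\int_0^1\psi\ne0$ if $k=-1$. The $N$-th derivative of a suitable bump function has these properties. Let $\zeta\in C_c^\infty(I)$ be nonnegative and equal to 1 near $x_0$. Define
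$$\nu_0=\beta\frac{e^{-x}}x1_{\{x>0\}}+\zeta+\sum_{j\ge1}\frac{2^{-j}}j\big(\pi_1^{*j}+\pi_2^{*j}\big),$$
$$\nu_1=\nu_0+\psi_h,\qquad\psi_h(x)=h^s\psi\Big(\frac{x-x_0}h\Big).$$
Let $P_0$ and $P_1$ be the increment laws of the corresponding driftless pure-jump processes.

These models lie in the required classes, for the following reasons.

- For small $h$, $\nu_1\ge0$.
- On $I$, $\nu_0$ is a fixed smooth function, and $\psi_h$ is bounded in $C^s$.
- The non-gamma parts have bounded mass, so both characteristic functions have modulus $\asymp\langle u\rangle^{-\beta}$.
- The second moments are bounded, which gives the scale normalisation.
- For $\omega=1$, the norms defining $\mathcal R$ and those in (2) are bounded.

So for large $L$, $\nu_0$ belongs to $\mathcal C(s')\cap\mathcal C(s)$ and $\nu_1$ to $\mathcal C(s)$. Both laws even have uniformly bounded exponential moments of some order. The two values of the functional differ by $\Delta_h\asymp h^{s-k}$.

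### The $\chi^2$ distance

We show that
$$\chi^2(P_1,P_0)\lesssim h^{2s+\gamma}.\tag{15}$$

Let $\Gamma$ be the gamma law with shape $\beta$ and rate 1, with $\Gamma=\delta_0$ if $\beta=0$. Let $\mathrm{CP}(\zeta)$ be the compound Poisson law with Lévy density $\zeta$. The series in $\nu_0$ generates geometric compound laws, so
$$P_0=\Gamma*\Pi,\qquad\Pi=\mathrm{CP}(\zeta)*\sum_{i,j\ge0}2^{-i-j-2}\pi_1^{*i}*\pi_2^{*j}.$$
Shifting both indices shows that $\Pi*S\le4\Pi$. Since $\int\psi_h=0$,
$$P_1-P_0=(\Gamma*\psi_h)*\Pi*\sum_{j\ge0}\frac{\psi_h^{*j}}{(j+1)!}.$$
For small $h$, (14) gives $|\psi_h|\le S$. Therefore
$$|P_1-P_0|\le e^4\,\Pi*|\Gamma*\psi_h|,\qquad P_0\ge\tfrac14\,\Pi*\Gamma*S.$$
Applying Cauchy–Schwarz inside the convolution with the probability measure $\Pi$ yields
$$\chi^2(P_1,P_0)\le4e^8\int\frac{(\Gamma*\psi_h)^2}{\Gamma*S}(x_0+y)\,dy.$$

The numerator vanishes for $y<-h$. By (14), the denominator is at least $(c/\omega)\,\Gamma([y-3\omega,y+3\omega])$.

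For $-h\le y\le2h$, we have $|\Gamma*\psi_h|\le h^s\,\Gamma([0,3h])\lesssim h^{s+\beta}$ and $\Gamma*S\gtrsim\omega^{\beta-1}$. This range contributes $O(h^{2s+2\beta+1}\omega^{1-\beta})=O(h^{2s+\gamma})$. If $\beta=0$, nothing else contributes.

For $\beta>0$ and $y>2h$, expand the gamma density by Taylor's formula and use the $N$ vanishing moments of $\psi$. This gives
$$|\Gamma*\psi_h|(x_0+y)\lesssim h^{s+1+N}(1+y^{-N})\,y^{\beta-1}e^{-y}.$$
Integrating the gamma density over $[y+\omega/2,y+\omega]$ gives $\Gamma*S(x_0+y)\gtrsim(y+\omega)^{\beta-1}e^{-y}$. So this range contributes at most
$$Ch^{2s+2+2N}\int_{2h}^\infty(1+y^{-2N})\,y^{2\beta-2}(y+\omega)^{1-\beta}e^{-y}\,dy.$$
This is $O(h^{2s+2\beta+1})$ for $\omega=1$ and $O(h^{2s+\beta+2})$ for $\omega=h$, which proves (15).

### Conclusion

Let $\mathfrak r_0$ and $\mathfrak r_1$ be the squared risks of any estimator under the two hypotheses. We use the constrained-risk argument of Brown and Low [2]. Apply the triangle inequality under $P_1^{\otimes n}$, then Cauchy–Schwarz with the likelihood ratio. By (15),
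$$\Delta_h\le\sqrt{\mathfrak r_1}+\sqrt{\mathfrak r_0\,(1+\chi^2(P_1,P_0))^n}\le\sqrt{\mathfrak r_1}+\sqrt{\mathfrak r_0\exp(Cnh^{2s+\gamma})}.\tag{16}$$

**(a)** Take $h^{2s+\gamma}=1/n$. Then (16) gives $\max(\mathfrak r_0,\mathfrak r_1)\gtrsim n^{-\kappa}$.

**(b)** Take $h^{2s+\gamma}=(\eta/C)\log n/n$. If $\mathfrak r_0=O(n^{-\kappa-\eta})$, the last term of (16) is $O(n^{-\kappa/2})=o(\Delta_h)$. Hence $\mathfrak r_1\gtrsim(\log n/n)^\kappa$.

**(c)** Use the hypotheses with $k=0$ and $\omega=1$. They satisfy (2) with fixed constants, and $|\varphi(t)|\ge1/2$ for a fixed small $t$.

For Theorem 2, take the weights of Section 6. For Theorem 1, take the same weights with $f/x$ in place of $f_t$. The proof of (12) applies unchanged to $\mu$, and $\Sigma_m\lesssim2^{m\gamma}$.

Suppose the logarithm could be replaced by a nondecreasing function that is $o(\log)$. Optimising over $m$ would give $\mathfrak r_1=o((\log n/n)^\kappa)$, uniformly in the perturbation width $h$. Since $\nu_0\in\mathcal C(s')$, it would also give $\mathfrak r_0=O(n^{-\kappa-\eta})$ for some $\eta>0$. This contradicts the argument for (b). $\square$
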